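\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{propB}{Proposition B}
\newtheorem*{cor*}{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\name}[1]{\textsc{#1}}
\newcommand{\kk}{\Bbbk}
\newcommand{\NN}{\mathbb N}
\newcommand{\G}{\mathfrak G}
\newcommand{\OOO}{\mathcal O}
\newcommand{\HHH}{\mathcal H}
\newcommand{\ps}{\par\smallskip}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\ad}{ad}

\title[Algebraically generated groups and ordered monomials]
{Algebraically generated groups\\ and ordered monomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

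\begin{abstract}
By a theorem of \name{Kraft} and \name{Zaidenberg}, connected algebraic
subgroups of an affine ind-group generate an algebraic group exactly when
their Lie algebras generate a Lie algebra $L$ of finite dimension, and $L$
is then the Lie algebra of that group.

We give a short proof which needs neither the adjoint representation, nor
differentials of multiplication maps, nor generic smoothness. It rests on
one observation: the enveloping algebra of an $n$-dimensional Lie algebra
is spanned by the ordered monomials in a sequence of at most $n$ elements,
taken from any prescribed set of Lie generators.
\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction and main results}
We first fix the setting, state the theorem and compare our approach with
earlier work. The proof occupies Sections~\ref{env.sec}
and~\ref{groups.sec}.

\subsection{Notation}
We work over an algebraically closed field $\kk$ of characteristic zero.
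All algebraic groups and ind-groups are affine, and $e$ is the neutral
element. We write $U(L)$ for the universal enveloping algebra of a Lie
algebra $L$, and $\NN=\{0,1,2,\ldots\}$.

\subsection{Ind-groups and invariant derivations}\label{ind.subsec}
An ind-group is a union $\G=\bigcup_k\G_k$ of affine varieties, each closed
in the next, with a group structure whose operations are morphisms of
ind-varieties. The basic example is $\Aut(X)$ for an affine variety $X$.
An \emph{algebraic subgroup} is a subgroup which is a closed subset of some
$\G_k$.

The algebra of regular functions is $\OOO(\G)=\varprojlim\OOO(\G_k)$. It
maps onto every $\OOO(\G_k)$. Hence a closed subset of any $\G_k$ is the
common zero set in $\G$ of the functions $f\in\OOO(\G)$ vanishing on it.

A vector $A\in\Lie\G=T_e\G$ acts on $\OOO(\G)$ as a left invariant
derivation:
\[
(Af)(g):=d\bigl(h\mapsto f(gh)\bigr)_e(A).
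\]
The bracket of $\Lie\G$ is defined as the commutator of these derivations,
see \cite[Section~4.2]{Ku}. So $U(L)$ acts on $\OOO(\G)$ for each Lie
subalgebra $L\subseteq\Lie\G$. Nothing about ind-groups beyond this
subsection will be used.

\subsection{The algebraicity criterion}
Take any family $(G_i)_{i\in I}$ of connected algebraic subgroups of $\G$
and put
\[
G:=\langle G_i\mid i\in I\rangle\subseteq\G,\qquad
L(G):=\langle\Lie G_i\mid i\in I\rangle_{\Lie}\subseteq\Lie\G .
\]
Here $G$ is generated as an abstract group; such groups are called
\emph{algebraically generated}. The following result is due to
\name{Kraft} and \name{Zaidenberg} \cite[Theorem~A]{KZ}. We prove it as
Theorem~\ref{main.thm}.

\begin{thmA}
For $G$ to be an algebraic subgroup of $\G$ it is necessary and sufficient
that $\dim L(G)<\infty$. When this holds, $\Lie G=L(G)$.
\end{thmA}

For an algebraic group $\G$ the equality goes back to \name{Chevalley}, see
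\cite[\S7]{Bo}. The proof in \cite{KZ} carries the classical method over to
ind-groups. It first shows that $L(G)$ is stable under the adjoint action
of $G$. This step draws on the theory of \name{Furter} and \name{Kraft}
\cite{FK}: the adjoint representation of an ind-group is regular, its
differential is $\ad$, and stability can be tested infinitesimally. It then
computes the differential of each multiplication map
$G_{i_1}\times\cdots\times G_{i_m}\to\G$ at an arbitrary point, and bounds
the dimension of the image by generic smoothness. The recent papers of
\name{Belabbas} \cite{Be} and \name{Perepechko-Zaidenberg} \cite{PZ} quote
Theorem~A from \cite{KZ}.

\subsection{Ordered monomials in Lie generators}
We replace these three steps by Taylor expansion at $e$ and the following
statement about abstract Lie algebras, see Proposition~\ref{word.prop}.

\begin{propB}
If a set $E$ generates a Lie algebra $L$ of dimension $n<\infty$, then
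there are $A_1,\ldots,A_m\in E$, not necessarily distinct, such that
$m\le n$ and the monomials $A_1^{a_1}\cdots A_m^{a_m}$ span $U(L)$.
\end{propB}

If $A_j$ is tangent to a one dimensional subgroup $H_j$, these monomials
give the Taylor coefficients of a function on $H_1\cdots H_m$. The
proposition will therefore show that a single product of at most
$\dim L(G)$ such subgroups is dense in $G$. Both the algebraicity of $G$
and the equality $\Lie G=L(G)$ follow from this.

Proposition~B also contains a result of \name{Kac} \cite[\S1.2]{Ka} and
\name{Fernando} \cite[Corollary~2.7]{Fe}, which we will not need.
As \name{Belabbas} showed in \cite[Section~2]{Be}, it answers Questions~2
and~3 of \cite{KZ}.

\begin{cor*}
If, moreover, each element of $E$ acts locally finitely on an $L$-module
$M$, then $\dim U(L)v<\infty$ for all $v\in M$.
\end{cor*}
\begin{proof}
We have $U(L)v=\kk[A_1]\cdots\kk[A_m]v$, and $\kk[A_j]W$ has finite
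dimension whenever the subspace $W\subseteq M$ has.
\end{proof}

We know of no reference for Proposition~B, but the ideas behind it are
classical. The dual of $U(L)$ is a power series ring, the coordinate ring
of the formal group of $L$, cf.\ \cite[\S2.7]{Di}. Lengthening a product
until it stops growing is the usual way to study subgroups generated by
connected groups \cite[Proposition~2.2]{Bo}; \name{Krener} \cite{Kr} does
the same with flows of vector fields. Our point is to run this argument in
the formal group, where the dimension bound is known beforehand. Ordered
monomials also occur in \name{Kac}'s argument, which works with a basis of
$L$ obtained by conjugating the generators.

\section{Enveloping algebras}\label{env.sec}
\subsection{Words}
Let $L$ be a Lie algebra of dimension $n<\infty$, and set $U:=U(L)$. A
\emph{word} is a finite sequence $w=(A_1,\ldots,A_m)$ of elements of $L$.
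For $a\in\NN^m$ put
\[
w^{(a)}:=\frac{A_1^{a_1}}{a_1!}\cdots\frac{A_m^{a_m}}{a_m!}\in U,
\]
and let $U_w\subseteq U$ be the linear span of all $w^{(a)}$. The empty
word gives $U_\emptyset=\kk$. If $wA$ is the word $w$ followed by the
letter $A$, then $U_{wA}$ contains both $U_w$ and $U_w\cdot A$.

We use two textbook facts.
\begin{itemize}
\item If $w$ is a basis of $L$, then the $w^{(a)}$ form a basis of $U$
(\name{Poincar\'e-Birkhoff-Witt}, see \cite[Theorem~2.1.11]{Di}).
\item The ring $\kk[[t_1,\ldots,t_n]]$ has Krull dimension $n$
(see \cite[Theorem~15.4]{Ma}).
\end{itemize}

\subsection{A chain of prime ideals}
In this notation Proposition~B reads as follows.

\begin{prop}\label{word.prop}
If $E$ generates the Lie algebra $L$, then $U=U_w$ for some word $w$ of
length at most $n$ with letters in $E$.
\end{prop}

\begin{proof}
(a) Let $\Delta\colon U\to U\otimes U$ be the algebra homomorphism with
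$\Delta(A)=A\otimes1+1\otimes A$ for $A\in L$. The dual space $U^*$ is a
ring with product $\lambda\mu:=(\lambda\otimes\mu)\circ\Delta$; its unit is
the augmentation $U\to\kk$. For any word $w$ of length $m$ the binomial
formula gives $\Delta(w^{(a)})=\sum_{b+c=a}w^{(b)}\otimes w^{(c)}$. This
says that
\[
\tau_w\colon U^*\to\kk[[t_1,\ldots,t_m]],\qquad
\lambda\mapsto\sum_{a\in\NN^m}\lambda(w^{(a)})\,t^a,
\]
is a ring homomorphism. Its kernel, the annihilator $U_w^\perp$ of $U_w$,
is therefore a prime ideal. If $w$ is a basis of $L$, then $\tau_w$ is
bijective. Hence $U^*$ is commutative of Krull dimension $n$.
\ps
(b) Start with the empty word, and keep appending a letter from $E$ which
makes $U_w$ strictly larger, as long as there is one. Each step makes the
prime ideal $U_w^\perp$ strictly smaller, so there are at most $n$ steps.
The final word satisfies $U_w\cdot A\subseteq U_{wA}=U_w$ for all $A\in E$.
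Since $1\in U_w$ and $E$ generates the associative algebra $U$, we get
$U_w=U$.
\end{proof}

\section{Proof of the algebraicity criterion}\label{groups.sec}
\subsection{Products of one-parameter subgroups}\label{one.subsec}
By a \emph{one-parameter subgroup} we mean a connected algebraic subgroup
of dimension one. It is standard that \emph{a connected affine algebraic
group is generated by its one-parameter subgroups}. Indeed, every element
is a product $su$ with $s$ semisimple and $u$ unipotent, and $s$ lies in a
torus \cite[2.4.8 and 6.4.5]{Sp}. A torus is a product of copies of
$\kk^*$, and $u$ lies in
$\overline{\langle u\rangle}=\{\exp(t\log u)\mid t\in\kk\}$.

\begin{lem}\label{taylor.lem}
Let $H_1,\ldots,H_m\subseteq\G$ be one-parameter subgroups with
$\Lie H_j=\kk A_j$. A function $f\in\OOO(\G)$ vanishes on $H_1\cdots H_m$
if and only if $(A_1^{a_1}\cdots A_m^{a_m}f)(e)=0$ for all $a\in\NN^m$.
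\end{lem}

\begin{proof}
For $m=0$ the product is $\{e\}$ and there is nothing to show. Let $m\ge1$
and $g\in\G$. By left invariance, $A_m$ restricts to a vector field without
zeros on the smooth irreducible curve $gH_m$. In characteristic zero such a
field turns a zero of order $r\ge1$ into one of order exactly $r-1$. So $f$
vanishes on $gH_m$ if and only if $(A_m^rf)(g)=0$ for all $r\in\NN$.
Consequently, $f$ vanishes on $H_1\cdots H_m$ if and only if all $A_m^rf$
vanish on $H_1\cdots H_{m-1}$. Now use induction on $m$.
\end{proof}

\subsection{A dense product}
We can now prove Theorem~A.

\begin{thm}\label{main.thm}
Let $G\subseteq\G$ be generated by connected algebraic subgroups $G_i$,
$i\in I$. Then $G$ is an algebraic subgroup if and only if
$\dim L(G)<\infty$, and these conditions imply $\Lie G=L(G)$.
\end{thm}

\begin{proof}
(a) If $G$ is algebraic, then the finite dimensional Lie algebra $\Lie G$
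contains every $\Lie G_i$, hence contains $L(G)$.
\ps
(b) Suppose that $\dim L(G)<\infty$. Let $\HHH$ be the set of all
one-parameter subgroups of the groups $G_i$. It generates $G$, by
Section~\ref{one.subsec}. For each $H\in\HHH$ choose a basis vector $A_H$
of $\Lie H$, and let $L\subseteq L(G)$ be the Lie algebra generated by the
$A_H$. Proposition~\ref{word.prop} provides $H_1,\ldots,H_m\in\HHH$, with
$m\le\dim L(G)$, such that the monomials
$A_{H_1}^{a_1}\cdots A_{H_m}^{a_m}$ span $U(L)$. The product
\[
P:=H_1\cdots H_m\subseteq G
\]
is the image of a morphism $H_1\times\cdots\times H_m\to\G_k$ for some $k$.
So $\overline P$ is an irreducible closed subset of $\G_k$ of dimension at
most $m$.

Let $f\in\OOO(\G)$ vanish on $P$. By Lemma~\ref{taylor.lem} we have
$(uf)(e)=0$ for all $u\in U(L)$. By the other implication of the same
lemma, $f$ vanishes on every finite product of members of $\HHH$, that is,
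on $G$. Hence $G\subseteq\overline P$.
\ps
(c) Thus $\overline P=\overline G$. This is a subgroup, because
translations and inversion are homeomorphisms of $\G$. As the image of a
morphism, $P$ contains a dense open subset $V$ of $\overline P$
\cite[1.9.5]{Sp}. For $g\in\overline P$ the dense open subsets $gV^{-1}$
and $V$ of $\overline P$ meet, so $g\in VV\subseteq G$. Therefore
$G=\overline P$ is an algebraic subgroup. Finally,
\[
\dim\Lie G=\dim\overline P\le m\le\dim L(G),
\]
and so the inclusion $L(G)\subseteq\Lie G$ from (a) is an equality.
\end{proof}

\begin{exa}
The group $\SL_2$ is generated by its upper and lower unitriangular
subgroups $H^+$ and $H^-$. Let $\Lie H^+=\kk A$ and $\Lie H^-=\kk B$.
Starting with $A$, the procedure of Proposition~\ref{word.prop} yields the
word $(A,B,A)$. So the monomials $A^pB^qA^r$ span $U(\mathfrak{sl}_2)$, and
$H^+H^-H^+$ is dense in $\SL_2$. The multiplication map
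$H^+\times H^-\times H^+\to\SL_2$ has rank only $2$ at $(e,e,e)$. An
argument with first derivatives must therefore move to a general point,
which brings in the adjoint action. Using derivatives of all orders lets us
stay at $e$.
\end{exa}

\end{document}
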